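\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{boxedminipage}
\usepackage{hyperref}

\newcommand{\NP}{{\sf NP}}
\newcommand{\step}[2]{\medskip\noindent{\bf #1.} {\em #2}\\}
\newcommand{\problemdef}[3]{
\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{#1}\\[2pt]
\begin{tabular}{r p{0.8\textwidth}}
\textit{~~~~Instance:} & #2\\
\textit{Question:} & #3
\end{tabular}
\end{boxedminipage}
\end{center}}

\title{A Short Proof for Independent Feedback Vertex Set on $P_5$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An independent feedback vertex set of a graph is an independent set that meets every cycle.
Bonamy, Dabrowski, Feghali, Johnson and Paulusma proved that the minimum size of such a set in an $n$-vertex $P_5$-free graph can be computed in $O(n^{16})$ time.
We give a short, self-contained proof of their theorem, which also lowers the running time to~$O(n^4)$.
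We show that if a $P_5$-free graph is $2$-connected, then the forest left by any independent feedback vertex set consists of the neighbourhoods of two vertices and at most one further vertex.
All the solutions in a block can therefore be listed, and it only remains to combine the blocks.
\end{abstract}

\section{Introduction}\label{s-intro}

A common task in algorithmic graph theory is to simplify a graph by deleting few vertices, possibly subject to a condition on the deleted set.
Such problems tend to be \NP-complete, and one then asks which restrictions on the input make them tractable, and for what structural reason.

A {\em feedback vertex set} of a graph~$G$ is a set~$S$ of vertices for which $G-S$ is a forest.
We study feedback vertex sets whose vertices are pairwise non-adjacent.

\problemdef{Independent Feedback Vertex Set}{a graph~$G$ and a non-negative integer~$k$.}{is there an independent set~$S$ with $|S|\leq k$ such that $G-S$ is a forest?}

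\noindent
A graph is {\em near-bipartite} if it has an independent feedback vertex set of any size, and {\sc Near-Bipartiteness} is the problem of recognising these graphs.
We write~$P_r$ for the $r$-vertex path, and call a graph {\em $H$-free} if none of its induced subgraphs is isomorphic to~$H$.

\subsection{Related Work}

Yang and Yuan~\cite{YY06} showed that {\sc Near-Bipartiteness}, and hence {\sc Independent Feedback Vertex Set}, is \NP-complete for graphs of maximum degree~$4$.
Tamura et~al.~\cite{TIZ15} solved both problems in polynomial time for $P_4$-free graphs.
Bonamy et~al.~\cite{BDFJP19} extended this to $P_5$-free graphs: their main theorem states that the size of a minimum independent feedback vertex set of such a graph can be computed in $O(n^{16})$ time.

The proof in~\cite{BDFJP19} has two stages.
The first takes a small dominating set, given by a theorem of Bacs\'o and Tuza~\cite{BT90}, and adapts the colouring algorithm of Ho\`ang et~al.~\cite{HKLSS10} to branch into $O(n^{12})$ list colouring instances.
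Each of these is decided by a reduction to {\sc $2$-Satisfiability}.
The second stage minimises the size of the solution in each branch, using two auxiliary edge-coloured graphs, eight reduction rules and a propagation argument.

Later, da~Cruz et~al.~\cite{CBOS23} gave an $O(n^2m)$-time algorithm for {\sc Near-Bipartiteness} on $P_5$-free graphs with~$m$ edges.
For the minimisation problem, there is a second route to polynomial time through width parameters.
Near-bipartite graphs have no clique on four vertices, and Brettell et~al.~\cite{BHMP22} proved that $P_5$-free graphs of bounded clique number have branch decompositions of bounded mim-width that can be found in polynomial time.
One can then apply the meta-theorem of Bergougnoux et~al.~\cite{BDJ23}.
Without the independence condition, a minimum feedback vertex set can be found in polynomial time in $P_5$-free graphs~\cite{ACPRS21} and in $P_6$-free graphs~\cite{CMPPR24}, by methods based on potential maximal cliques.

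\subsection{Our Contribution}

We reprove the main theorem of~\cite{BDFJP19}, with running time~$O(n^4)$, using none of the results above.
The reason for tractability turns out to be that, once cut vertices are set aside, there are very few solutions to choose from.

In Section~\ref{s-two} we prove that in a $2$-connected $P_5$-free graph, every independent feedback vertex set is obtained by taking the vertices outside the neighbourhoods of two vertices and discarding at most one of them.
This gives $O(n^3)$ candidates, and we try them all.
In Section~\ref{s-main} we pass to arbitrary $P_5$-free graphs by the standard method of removing one end block at a time.
In Section~\ref{s-con} we discuss the limits of the approach.

Two of our ingredients are familiar.
Describing a maximal independent set by a few of its vertices is the idea behind the polynomial bounds on the number of such sets in graphs without large induced matchings, due to Farber~\cite{Fa89} and to Balas and Yu~\cite{BY89}.
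Chiarelli et~al.~\cite{CHJMP18} applied these bounds to feedback vertex sets.
The bounds do not hold for $P_5$-free graphs, even $2$-connected ones, so we must also use the fact that the complement of our set induces a forest.
For this we use the well-known observation that, in a $P_5$-free graph, a vertex of a minimal separator is complete to all but at most one of the components that it joins (see, for example,~\cite{LMMZ17}).
We include its proof.

\section{The $2$-Connected Case}\label{s-two}

We begin with some terminology.
Let $G=(V,E)$ be a finite simple graph.
We write~$N(v)$ for the set of neighbours of a vertex~$v$.
For $A\subseteq V$, we let $N(A)=\bigcup_{v\in A}N(v)$, and~$G[A]$ is the subgraph induced by~$A$.
We identify a component with its vertex set.
A vertex is {\em complete} to~$A$ if it is adjacent to every vertex of~$A$.
The graph~$G$ is {\em $2$-connected} if it is connected, has at least three vertices and has no cut vertex.
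A walk $v_1v_2\cdots v_r$ is {\em non-backtracking} if $v_i\neq v_{i+2}$ for $1\leq i\leq r-2$.

Shortest paths are induced, and so are non-backtracking walks in a forest.
Hence every $P_5$-free graph~$G$ has the following two properties.
\begin{enumerate}
\item[(i)] A shortest path in an induced subgraph of~$G$ has at most four vertices.
\item[(ii)] A non-backtracking walk in an induced forest of~$G$ has at most four vertices.
\end{enumerate}

Our first lemma says that an independent feedback vertex set is at most one vertex away from being a maximal independent set.

\begin{lemma}\label{l-one}
Let~$S$ be an independent feedback vertex set of a $2$-connected $P_5$-free graph $G=(V,E)$.
If~$I$ is an independent set containing~$S$, then $|I\setminus S|\leq 1$.
\end{lemma}

\begin{proof}
Let $F=V\setminus S$, and suppose that~$u$ and~$v$ are distinct vertices of $I\setminus S$.
As~$I$ is independent, $u$, $v$ and all their neighbours lie in~$F$.
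By~(i), a shortest path from~$u$ to~$v$ in~$G$ has three or four vertices, so it lies in~$F$.
Both~$u$ and~$v$ have degree at least~$2$, so we can extend this path at each end to a non-backtracking walk in~$G[F]$ on at least five vertices.
This contradicts~(ii).\qed
\end{proof}

Our second lemma is the heart of the proof.

\begin{lemma}\label{l-two}
Let~$S$ be an independent feedback vertex set of a $2$-connected $P_5$-free graph $G=(V,E)$.
Then $N(S)=N(a)\cup N(b)$ for some, possibly equal, vertices $a,b\in S$.
\end{lemma}

\begin{proof}
Let $F=V\setminus S$, and let~$D$ be a minimal subset of~$S$ with $N(D)=N(S)$.
As~$G$ has a cycle, $D$ is not empty.
For contradiction, suppose that~$D$ contains three distinct vertices $d_1,d_2,d_3$.
By minimality, each~$d_i$ has a neighbour $p_i\in F$ that is adjacent to no other vertex of~$D$.
Let $U=\{d_1,d_2,d_3,p_1,p_2,p_3\}$.

The graph~$G[U]$ is disconnected.
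Otherwise $\{p_1,p_2,p_3\}$ would induce a connected subgraph of the forest~$G[F]$, say the path $p_1p_2p_3$, and $d_1p_1p_2p_3d_3$ would be an induced~$P_5$.
We may therefore choose a minimal set $X\subseteq V\setminus U$ such that at least two components of $G-X$ meet~$U$.
We call the components that meet~$U$ the {\em sides}.
Each side contains one of the edges~$d_ip_i$, so there are two or three sides.

\step{Claim 1}{Every $x\in X$ has a neighbour in every side, is complete to all but at most one side, and belongs to~$F$.}
The first statement follows from the minimality of~$X$.
Sides are connected, so a side to which~$x$ is not complete contains an edge~$uu'$ with~$x$ adjacent to~$u$ but not to~$u'$.
If another side contained such an edge~$vv'$, then $u'uxvv'$ would be an induced~$P_5$.
This proves the second statement.
In particular, $x$ is adjacent to some $d_i\in S$, so $x\in F$, and Claim~1 is proved.

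\medskip
\noindent
As~$G$ is $2$-connected, $X$ contains two distinct vertices~$x$ and~$y$.
In each of the two cases below, we contradict~(ii) with a walk through~$x$ and~$y$.

\step{Case 1}{There are three sides.}
By Claim~1, each of~$x$ and~$y$ is adjacent to at least two of $p_1,p_2,p_3$, so both are adjacent to some~$p_j$.
Hence~$G[F]$ has a non-backtracking walk $p_ixp_jyp_k$, where $i,k\neq j$ (possibly $i=k$).

\step{Case 2}{There are two sides, say $A\supseteq\{d_1,p_1,d_2,p_2\}$ and $B\supseteq\{d_3,p_3\}$.}
We first show that $A\cap F$ contains an edge.
If not, then~$G[A]$ is bipartite with classes $A\cap S$ and $A\cap F$.
The distance between~$d_1$ and~$d_2$ in~$G[A]$ is then even, so by~(i) they have a common neighbour $q\in A\cap F$.
But then $p_1d_1qd_2p_2$ is an induced~$P_5$.

So $A\cap F$ contains an edge.
As $x\in F$ and~$G[F]$ has no triangle, $x$ is not complete to~$A$.
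By Claim~1, $x$ is complete to~$B$, and in particular it is adjacent to~$p_3$.

We next show that~$x$ has a neighbour $x'\in A\cap F$.
Suppose not.
For $i\in\{1,2\}$, consider a shortest path from~$p_3$ to~$d_i$ in the connected graph $G[A\cup\{x,p_3\}]$.
By~(i), it has the form $p_3xd_i$ or $p_3xqd_i$.
The second form is impossible, since~$q$ would be a neighbour of~$x$ in $A\cap F$.
Thus~$x$ is adjacent to both~$d_1$ and~$d_2$, but to neither~$p_1$ nor~$p_2$.
If~$p_1$ and~$p_2$ are non-adjacent, then $p_1d_1xd_2p_2$ is an induced~$P_5$.
If they are adjacent, then $p_3xd_1p_1p_2$ is an induced~$P_5$.
Hence~$x'$ exists.

By symmetry, $y$ is adjacent to~$p_3$ and has a neighbour $y'\in A\cap F$.
Now $x'xp_3yy'$ is a non-backtracking walk in~$G[F]$.

\medskip
\noindent
Both cases contradict~(ii), so $|D|\leq 2$.\qed
\end{proof}

The two lemmas together describe every solution.

\begin{theorem}\label{t-list}
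Let $G=(V,E)$ be a $2$-connected $P_5$-free graph on~$n$ vertices.
For every independent feedback vertex set~$S$ of~$G$, there are $a,b\in V$ such that
\[
I=V\setminus(N(a)\cup N(b))
\]
is an independent feedback vertex set with $S\subseteq I$ and $|I\setminus S|\leq 1$.
Moreover, a list of length~$O(n^3)$ that consists of all the independent feedback vertex sets of~$G$, possibly with repetitions, can be computed in $O(n^4)$ time.
\end{theorem}

\begin{proof}
Extend~$S$ to a maximal independent set~$I$.
Then~$I$ is also a feedback vertex set, and $I=V\setminus N(I)$ by maximality.
The first statement follows by applying Lemma~\ref{l-one} to~$S$ and Lemma~\ref{l-two} to~$I$.

To compute the list, we form the set~$I$ for each of the $O(n^2)$ pairs $a,b$, and test in $O(n^2)$ time whether it is an independent feedback vertex set.
If it is, we output~$I$ and label the components of $G-I$.
For $z\in I$, the set $I\setminus\{z\}$ is a feedback vertex set exactly when no two neighbours of~$z$ have the same label.
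We test this, and output $I\setminus\{z\}$ if the test succeeds, in $O(n)$ time for each~$z$.\qed
\end{proof}

\section{Independent Feedback Vertex Sets of $P_5$-free Graphs}\label{s-main}

A {\em block} of a graph is a maximal connected subgraph that has no cut vertex of its own, so it is $2$-connected or has at most two vertices.
A connected graph with more than one block has an {\em end block}, that is, a block containing exactly one cut vertex of the graph.
We can now prove the main result.

\begin{theorem}\label{t-main}
Given a $P_5$-free graph on~$n$ vertices, in $O(n^4)$ time we can compute the size of a minimum independent feedback vertex set, or determine that the graph is not near-bipartite.
\end{theorem}

\begin{proof}
Components can be treated separately, so let~$G$ be a connected $P_5$-free graph on $n\geq 2$ vertices.
We give each vertex~$v$ two costs $\alpha(v),\beta(v)\in\{0,1,2,\ldots\}\cup\{\infty\}$, and define the {\em cost} of a set~$S$ in an induced subgraph~$H$ to be
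\[
\sum_{v\in S}\alpha(v)+\sum_{v\in V(H)\setminus S}\beta(v).
\]
We seek the minimum cost of an independent feedback vertex set of~$G$, where the minimum of an empty set is~$\infty$.
Initially $\alpha(v)=1$ and $\beta(v)=0$ for every~$v$, so that the cost of a set is its size.

We can list the independent feedback vertex sets of any block, by Theorem~\ref{t-list} or, if the block has at most two vertices, by inspection.
If~$G$ has only one block, we take the cheapest set on its list.

Otherwise, let~$B$ be an end block with cut vertex~$v$, and let $G'=G-(V(B)\setminus\{v\})$.
Every edge and every cycle of~$G$ lies in~$B$ or in~$G'$.
Hence the independent feedback vertex sets of~$G$ are precisely the unions of one such set of~$B$ and one such set of~$G'$, where both contain~$v$ or neither does.
From the list for~$B$, we find the minimum cost~$\alpha'$ in~$B$ of a set that contains~$v$, and the minimum cost~$\beta'$ in~$B$ of a set that does not.
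We set $\alpha(v):=\alpha'$ and $\beta(v):=\beta'$.
The minimum cost for~$G'$ is now equal to the previous minimum cost for~$G$, so we continue with~$G'$, which has one block fewer.

We now bound the running time.
The blocks, and an order in which to remove them, can be found in $O(n^2)$ time by depth-first search.
Every finite cost counts vertices of the input graph, so it is at most~$n$.
A block on~$n_i$ vertices is processed once, in $O(n_i^4)$ time.
As $\sum_i(n_i-1)=n-1$, the total time is~$O(n^4)$.\qed
\end{proof}

\noindent
{\bf Remark 1.} If we store the two optimal sets of each removed block, then we can recover a minimum independent feedback vertex set by restoring the blocks in reverse order.
The correctness of the algorithm does not depend on the initial costs.
Starting with $\alpha(v)=w(v)$ therefore solves the problem for arbitrary rational weights~$w$ in $O(n^4)$ arithmetic operations, and $w\equiv-1$ gives a maximum independent feedback vertex set.
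To find a solution of prescribed size in polynomial time, as in~\cite{BDFJP19}, we store the set of attainable values in place of each minimum.

\section{Conclusions}\label{s-con}

We have shown that a $2$-connected $P_5$-free graph has only $O(n^3)$ independent feedback vertex sets, and deduced an $O(n^4)$-time algorithm for {\sc Independent Feedback Vertex Set} on $P_5$-free graphs.

Both hypotheses of Theorem~\ref{t-list} are needed.
The graph formed by~$t$ triangles with one common vertex is connected and $P_5$-free, and choosing one of the other two vertices from each triangle gives~$2^t$ independent feedback vertex sets.
Next, take an edge~$xy$ and add paths $xu_iv_iy$ for $1\leq i\leq t$.
This graph is $2$-connected.
It is also $P_6$-free: an induced path containing both~$x$ and~$y$ has at most four vertices, and deleting~$x$ or~$y$ leaves a tree of diameter at most~$4$.
Choosing one of~$u_i$ and~$v_i$ for each~$i$ again gives~$2^t$ independent feedback vertex sets.

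Listing the solutions of each block will thus not settle the case of $P_6$-free graphs, which was left open in~\cite{BDFJP19}.
Our argument also relies on~(ii), so it does not cover the companion result of~\cite{BDFJP19} on {\sc Independent Odd Cycle Transversal}, where $G-S$ need only be bipartite.
It would be interesting to have an equally short proof of that result, and to know how far the bound $O(n^3)$ on the number of solutions can be reduced.

\end{document}
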